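# Streaming RNA Folding and the Factor-Two Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

The RNA folding problem asks for the largest non-crossing set of $\mathtt{A}$–$\mathtt{U}$ and $\mathtt{C}$–$\mathtt{G}$ pairs in a string of length $n$. Counting the four letters gives a 2-approximation of this number in one pass and $O(\log n)$ space. Whether a streaming algorithm with few passes can do better was posed in 2014, as Problem 61 on the list of open problems in sublinear algorithms.

We show that the factor 2 is optimal in polylogarithmic space. For every fixed $\varepsilon>0$, a $p$-pass $(2-\varepsilon)$-approximation needs $\Omega(n/p)$ bits if it is deterministic, and $n^{\Omega(1/\log\log n)}/p$ bits if it is randomized. Both bounds come from a new reduction, which expresses the longest common subsequence over an arbitrary alphabet as a four-letter folding and realizes the full gap of 2. We also show that the linear bound fails for randomized algorithms, by giving a one-pass $(1+o(1))$-approximation that uses $o(n)$ bits.

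## 1 Introduction

Many basic questions about long sequences are answered by dynamic programs that need repeated access to the whole input. When the input arrives as a stream and memory is scarce, one has to settle for an approximation. A classical example is *RNA folding* (Nussinov et al., 1978). The input is a string over $\{\mathtt A,\mathtt U,\mathtt C,\mathtt G\}$. The goal is to form as many disjoint $\mathtt A$–$\mathtt U$ and $\mathtt C$–$\mathtt G$ pairs as possible, so that no two pairs cross (Section 2 gives the definition). This is the simplest model of RNA secondary structure, and it contains the longest common subsequence (LCS) problem for binary strings.

The problem has an easy 2-approximation. Using only $\mathtt A$–$\mathtt U$ pairs, one can always form $\min(\#\mathtt A,\#\mathtt U)$ of them without crossings. The same holds for $\mathtt C$–$\mathtt G$ pairs, and the better of these two solutions has at least half the optimal size. Four counters therefore suffice. Problem 61 of the list of open problems in sublinear algorithms (Sublinear.info, 2014) asks whether a streaming algorithm with a small number of passes can beat this factor.

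There is some reason to expect that it can. The natural hard instances come from binary LCS, and Guruswami, He and Li (2021) showed that every sufficiently large family of binary strings of length $N$ contains two strings with an LCS of at least $(1/2+\delta)N$, for an absolute constant $\delta>0$. Binary codes thus cannot produce a gap of 2. Codes over large alphabets have much larger gaps, but RNA has only four letters.

In this paper we overcome this obstacle by letting each of the two strings *fold onto itself*. We encode every letter of a large alphabet by an RNA string that can pair half of its own positions internally. The encodings of two equal letters can be paired with each other completely. The encodings of two different letters gain essentially nothing from each other.

### 1.1 Our results

We consider algorithms that estimate the size of the optimal folding. Space is measured in bits.

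- We give a reduction that maps strings $x,y$ of length $N$, over any alphabet, to an RNA string in which the optimal folding covers a fraction $\frac12+\frac{\mathrm{lcs}(x,y)}{2N}$ of the positions, up to an arbitrarily small error (Theorem 3.2). It follows that every deterministic $p$-pass $(2-\varepsilon)$-approximation needs $\Omega_\varepsilon(n/p)$ space (Theorem 3.1).

- We show that every randomized $p$-pass algorithm with approximation factor $2-(\log n)^{-1/3}$ needs $n^{1/(5\log\log n)}/p$ space (Theorem 4.1). Hence, with polylogarithmic space and polylogarithmically many passes, the answer to the open problem is negative.

- We give a randomized one-pass $(1+o(1))$-approximation that uses $n/\log^{\Omega(1)}n$ space (Theorem 5.1). So the factor 2 can be beaten in $o(n)$ space and a constant number of passes exactly when randomness is allowed.

We do not determine the exact randomized space complexity, which lies between the last two bounds. Theorem 5.1 concerns space only, as its algorithm uses exhaustive search.

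### 1.2 Related work

Most work on the complexity of RNA folding concerns running time. It includes subcubic algorithms (Bringmann et al., 2016), conditional lower bounds (Abboud et al., 2015; Chang, 2016) and fast approximations (Das et al., 2022). In the streaming model, there are results on well-parenthesized and nearly well-parenthesized strings (Magniez et al., 2010; Krebs et al., 2011) and on LCS (Sun and Woodruff, 2007; Li and Zheng, 2021). Three lines of work are closest to ours.

- Bukh, Guruswami and Håstad (2017) constructed binary codes of positive rate with pairwise LCS at most $(2-\sqrt2+\varepsilon)N$. By a reduction from Equality, these codes give a deterministic linear lower bound for RNA folding at factors below $1/(2-\sqrt2)\approx1.707$. This is the largest factor we know how to obtain from earlier work. We borrow from them, and from Bukh and Ma (2014), the use of strings that oscillate at widely separated scales. The new ingredient is the internal pairing.

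- Andoni and Krauthgamer (2010) proved communication lower bounds for edit distance through a Fourier analysis of shifts and noise. Andoni, Jayram and Pătraşcu (2010) obtained a nearly logarithmic bound for constant factors. Andoni, Krauthgamer and Onak (2010) used recursive shifts to prove an almost polynomial *query* lower bound. We need a communication bound of that strength for an extreme gap, and we prove it in Appendix A by building on these ideas. To our knowledge, recursively built rows of shifted words, which we use there, also underlie the recent $\ell_1$ distortion lower bounds for edit distance (OpenAI, 2026). We claim no novelty for that device.

- Mao and Rubinstein (2026) approximate edit distance and LCS in slightly subquadratic time. They use the fact that an optimal alignment is nearly straight at most scales, so that it can be subsampled. Our algorithm adapts this idea to foldings and to a single pass.

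## 2 Preliminaries

**Setting: foldings.** An *arc* of a string $w$ is a pair of positions $i<j$ such that $\{w_i,w_j\}$ is $\{\mathtt A,\mathtt U\}$ or $\{\mathtt C,\mathtt G\}$. A *folding* is a set of arcs with distinct endpoints that contains no two arcs $(i,j),(i',j')$ with $i<i'<j<j'$. We write $\mathrm{fold}(w)$ for the largest size of a folding. The *reverse complement* $\overline w$ is obtained by reversing $w$ and exchanging $\mathtt A\leftrightarrow\mathtt U$ and $\mathtt C\leftrightarrow\mathtt G$. The *hull* of a set of positions is the smallest interval containing it. Logarithms are in base 2.

**Fact 2.1.** *Any $a$ red and $b$ blue points on a line admit a non-crossing red–blue matching of size $\min(a,b)$.*

Indeed, one can repeatedly match and remove two adjacent points of different colors. Consequently, with $m(w)=\min(\#\mathtt A,\#\mathtt U)+\min(\#\mathtt C,\#\mathtt G)$, we have
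$$m(w)/2\le \mathrm{fold}(w)\le m(w).$$

**Goal: streaming approximation.** The algorithm knows $n$ and reads a string $w$ of length at most $n$ from left to right, $p$ times. An *$\alpha$-approximation* outputs a number in $[\mathrm{fold}(w)/\alpha,\ \mathrm{fold}(w)]$. A randomized algorithm must do so with probability at least $2/3$ on every input.

If Alice holds the first half of $w$ and Bob holds the second, they can simulate a $p$-pass algorithm with space $s$, and compare its output with a threshold, using at most $2ps$ bits of communication.

**Alignments.** An *alignment* of two strings is an order-preserving matching between equal letters. We call its pairs *links*. The largest number of links is $\mathrm{lcs}(\cdot,\cdot)$. When both strings are cut into consecutive blocks, a *cell* is a pair of blocks joined by at least one link.

**Fact 2.2.** *Fix an alignment of two strings that are cut into $a$ and $b$ blocks.*

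1. *There are at most $a+b$ cells. The links of each cell are consecutive in the alignment, so in either string the hulls of different cells are disjoint.*
2. *Suppose the strings arise from $x$ and $y$ by substituting a block for each letter. Call a cell* equal *if its two blocks come from equal letters. Then some set of at most $\mathrm{lcs}(x,y)$ blocks meets every equal cell.*

*Proof.* Both block indices are non-decreasing along the alignment, which gives the first part. For the second, view the equal cells as the edges of a bipartite graph on the blocks. Every matching in this graph is an alignment of $x$ and $y$. By König's theorem, the graph has a vertex cover of size at most $\mathrm{lcs}(x,y)$. ∎

## 3 Lower bound for deterministic algorithms

In this section we present the reduction from LCS and derive its first consequence.

**Theorem 3.1.** *Fix $\varepsilon\in(0,1)$. Every deterministic $p$-pass $(2-\varepsilon)$-approximation algorithm for RNA folding uses $\Omega_\varepsilon(n/p)$ space.*

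The reduction has the following guarantee.

**Theorem 3.2.** *For every $\eta\in(0,1/2)$ there is an integer $L=2^{O(\eta^{-2}\log(1/\eta))}$ with the following property. Let $\Gamma$ be a finite alphabet with at least two letters, and let $\lambda=\lceil\eta^{-1}\log|\Gamma|\rceil$. Every pair $x,y\in\Gamma^N$ can be mapped to an RNA string $w$ of length $2N\lambda L$, whose first half depends only on $x$ and whose second half depends only on $y$, such that*
$$1+\frac{\mathrm{lcs}(x,y)}N\ \le\ \frac{4\,\mathrm{fold}(w)}{|w|}\ \le\ 1+\frac{\mathrm{lcs}(x,y)}N+3\eta .$$

**The reduction.** We first treat the alphabet $[\sigma]=\{1,\dots,\sigma\}$. Fix an integer $K\ge2$ and set $L=4K^{2\sigma+1}$. The letter $a\in[\sigma]$ has *scale* $k=K^{2a}$ and is encoded by the *piece*
$$P(a)=\Big((\mathtt A^k\mathtt C^k)^K\,(\mathtt U^k\mathtt C^k)^K\Big)^{L/(4Kk)},$$
which has length $L$. We call the displayed factors $(\mathtt A^k\mathtt C^k)^K$ and $(\mathtt U^k\mathtt C^k)^K$ *phases*. Extend $P$ to strings by concatenation. For $x,y\in[\sigma]^N$, let
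$$w=P(x)\,\overline{P(y)} .$$

Fix a folding $\Phi$ of $w$, and identify the positions of $\overline{P(y)}$ with the corresponding positions of $P(y)$. The arcs between the two halves then form an alignment of $P(x)$ and $P(y)$, so we call them links. The other arcs are *inner*. Each inner arc joins an $\mathtt A$ and a $\mathtt U$ of the same string. Since $\Phi$ is non-crossing,
$$\text{no endpoint of a link lies between the two ends of an inner arc.}\tag{1}$$

Call a position *basic* if it is an endpoint of an inner arc or of a link on the letter $\mathtt C$. Let $b(Z)$ be the number of basic positions in $Z$. Then
$$2|\Phi|=b(w)+2\cdot\#\{\text{links on }\mathtt A\text{ or }\mathtt U\}.\tag{2}$$

The analysis has two steps. First, only about half of the positions can be basic. Second, when a long run of $\mathtt A$'s is linked into a piece of smaller scale, each link costs that piece two basic positions, which cancels its contribution to (2).

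**Lemma 3.3.** *If $Z$ is an interval inside a piece of scale $k$, then $b(Z)\le(\frac12+\frac1K)|Z|+3k$.*

*Proof.* A phase does not contain both $\mathtt A$ and $\mathtt U$, so no inner arc has both ends in it. By (1), no endpoint of an inner arc lies between two linked $\mathtt C$'s of the same phase. Hence the phase splits into at most three intervals: the hull of its linked $\mathtt C$'s, and the parts before and after that hull. Within each of them, all basic positions carry the same letter.

An interval of length $t$ inside a phase has at most $(t+k)/2$ copies of any letter. So the part of $Z$ inside one phase has at most $3k/2$ basic positions beyond half of its length. Finally, $Z$ meets at most $|Z|/(2Kk)+2$ phases. ∎

**Lemma 3.4.** *Consider $c\ge1$ consecutive links, all on $\mathtt A$ or all on $\mathtt U$, whose endpoints in one of the two strings lie in a single piece of scale $k$. The hull $Z$ of these endpoints satisfies $b(Z)+2c\le|Z|/2+2Kk$.*

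*Proof.* Suppose the letter is $\mathtt A$; the other case is identical. No other link ends in $Z$, so every basic position of $Z$ is an endpoint of an inner arc. Both ends of $Z$ are endpoints of links. By (1), an inner arc with one end in $Z$ therefore has both ends in $Z$.

Let $t$ be the number of such arcs. These arcs and the $c$ links use distinct $\mathtt A$'s of $Z$. The piece has $Kk$ copies of $\mathtt A$ in each period of length $4Kk$, so
$$b(Z)+2c=2(t+c)\le2\big(|Z|/4+Kk\big).\qquad∎$$

**Lemma 3.5.** *For all $x,y\in[\sigma]^N$, the string $w=P(x)\overline{P(y)}$ satisfies*
$$0\ \le\ \mathrm{fold}(w)-\frac L2\big(N+\mathrm{lcs}(x,y)\big)\ \le\ \frac{7NL}K .$$

*Proof.* Write $\ell=\mathrm{lcs}(x,y)$. For the lower bound, take an optimal alignment of $x$ and $y$, and link the corresponding pieces completely. In each of the other $2(N-\ell)$ pieces, form $L/4$ inner arcs by Fact 2.1. This gives $L\ell+(N-\ell)L/2$ arcs.

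For the upper bound, consider the cells of $\Phi$, taking the pieces as blocks. By Fact 2.2, at most $\ell$ pieces meet all equal cells. Each piece has $L/2$ letters other than $\mathtt C$. So the equal cells contribute at most $L\ell$ to the last term of (2).

Now take an unequal cell whose pieces have scales $k<k'$, so that $k'\ge K^2k$. Group its links on $\mathtt A$ and $\mathtt U$ into *batches*, according to the run of the scale-$k'$ piece in which they end. The cell has at most $L/k'\le L/(K^2k)$ batches. The links of a batch are consecutive and carry the same letter, so Lemma 3.4 applies to their hull in the scale-$k$ piece. These hulls, taken over all batches of all unequal cells, are pairwise disjoint.

Remove the hulls from the pieces. What remains is one (possibly empty) interval at the start of each piece and one after each hull. Apply Lemma 3.3 to these intervals and Lemma 3.4 to the hulls, and add up the bounds:

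- The terms proportional to length sum to at most $(\frac12+\frac1K)\cdot2NL$.
- The first interval of each of the $2N$ pieces adds at most $3K^{2\sigma}=3L/(4K)$.
- Each batch, together with the interval after its hull, adds at most $2Kk+3k\le5Kk$. This is at most $5L/K$ per unequal cell, and there are at most $2N$ cells.

By (2),
$$2|\Phi|\le L\ell+NL+\Big(2+\frac32+10\Big)\frac{NL}K ,$$
which gives the claim. ∎

Since $L$ is exponential in $\sigma$, we shrink large alphabets first. We use the standard greedy code (cf. Schulman and Zuckerman, 1999).

**Lemma 3.6.** *Let $\eta\in(0,1/2)$ and $\sigma=\lceil15/\eta^2\rceil$. For every integer $\lambda\ge1$, there are at least $2^{\eta\lambda}$ strings in $[\sigma]^\lambda$ whose pairwise LCS is less than $\eta\lambda$.*

*Proof.* Let $t=\lceil\eta\lambda\rceil$. The number of strings that share a subsequence of length $t$ with a given string is at most
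$$\binom\lambda t^2\sigma^{\lambda-t}\le(e/\eta)^{2t}\sigma^{\lambda-t}\le2^{-t}\sigma^\lambda .$$
Greedy selection therefore finds at least $2^t$ strings. ∎

*Proof of Theorem 3.2.* Replace each letter of $\Gamma$ by its own codeword from Lemma 3.6. This turns $x,y$ into $x',y'\in[\sigma]^{N\lambda}$. In any alignment of $x'$ and $y'$, Fact 2.2 shows that the equal cells contain at most $\lambda\,\mathrm{lcs}(x,y)$ links. There are at most $2N$ other cells, each with fewer than $\eta\lambda$ links. Hence
$$\frac{\mathrm{lcs}(x,y)}N\le\frac{\mathrm{lcs}(x',y')}{N\lambda}\le\frac{\mathrm{lcs}(x,y)}N+2\eta .$$
Apply Lemma 3.5 to $x',y'$ with $K=\lceil14/\eta\rceil$, and divide by $|w|/4=N\lambda L/2$. ∎

*Proof of Theorem 3.1.* We reduce from Equality on $r$ bits, whose deterministic communication complexity is at least $r$. Apply Theorem 3.2 with $\eta=\varepsilon/10$, $N=1$ and $\Gamma=\{0,1\}^r$, where $r=\lfloor\eta\lfloor n/(2L)\rfloor\rfloor$. Then $|w|\le n$.

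If $x=y$, the algorithm outputs at least $\frac2{2-\varepsilon}\cdot\frac{|w|}4>(1+\frac\varepsilon2)\frac{|w|}4$. If $x\neq y$, it outputs at most $(1+3\eta)\frac{|w|}4$, which is smaller. An algorithm with space $s$ thus satisfies $2ps\ge r=\Omega_\varepsilon(n)$. ∎

## 4 Lower bound for randomized algorithms

Equality is easy for randomized protocols, so the previous argument says nothing about them. We replace it by a noisy version of equality.

**Theorem 4.1.** *Let $n$ be sufficiently large. Every randomized $p$-pass algorithm that approximates RNA folding within a factor $2-(\log n)^{-1/3}$ uses at least $n^{1/(5\log\log n)}/p$ space.*

The communication problem is described in the next lemma, which we prove in Appendix A.

**Lemma 4.2.** *Let $\eta\in(0,1/2)$, let $h\ge1$ be an integer, and let $q\ge10h/\eta$ be a prime. Alice and Bob hold strings $x$ and $y$ of length $N=q^{3h}$ over an alphabet of size $q^{h+1}$. Every public-coin protocol that distinguishes $\mathrm{lcs}(x,y)\ge(1-\eta)N$ from $\mathrm{lcs}(x,y)\le\eta N$, with error at most $1/3$, communicates at least $\eta2^h/50-3$ bits.*

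*Proof of Theorem 4.1.* Set $\varepsilon=(\log n)^{-1/3}$, $\eta=\varepsilon/10$ and $h=\lfloor\log n/(4.5\log\log n)\rfloor$. Choose a prime $q\in[10h/\eta,\,20h/\eta]$. For large $n$ we have $q\le(\log n)^{4/3}$, and so $N=q^{3h}\le n^{8/9}$.

Apply Theorem 3.2 to the inputs of Lemma 4.2. Here $\lambda$ is polylogarithmic in $n$, and $\log L=O(\log^{2/3}n\cdot\log\log n)$. Hence $|w|\le n$.

The quantity $4\,\mathrm{fold}(w)/|w|$ is at least $2-\eta$ in the first case of the lemma, and at most $1+4\eta$ in the second. Since
$$(2-\varepsilon)(1+4\eta)\le2-\varepsilon+8\eta<2-\eta,$$
the algorithm distinguishes the two cases. If it uses space $s$, then for large $n$,
$$2ps\ \ge\ \eta2^h/50-3\ \ge\ 2n^{1/(5\log\log n)}.\qquad∎$$

*Remark.* The hard instances in both lower bounds have $\mathrm{fold}(w)\ge|w|/4$. The difficulty is therefore not caused by a small optimum.

## 5 One-Pass Algorithm

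We now show that Theorem 3.1 does not extend to randomized algorithms.

**Theorem 5.1.** *For an absolute constant $c>0$, Algorithm 1 makes one pass, uses $O(n/\log^cn)$ space, and with probability $1-o(1)$ returns a $(1+\log^{-c}n)$-approximation of $\mathrm{fold}(w)$.*

The algorithm distinguishes inputs with a small optimum from those with a large one. The former can be solved exactly, because of the following lemma. A *run* is a maximal interval of equal letters.

**Lemma 5.2.** *If $w$ has more than $4m(w)$ runs, then $\mathrm{fold}(w)=m(w)$.*

*Proof.* In each complementary pair of letters, call the less frequent one *scarce* and the other *abundant*, breaking ties arbitrarily. Exactly $m=m(w)$ positions carry scarce letters.

At least $4m$ pairs of adjacent positions carry different letters, and at most $2m$ of these pairs involve a scarce position. From the others we can select $m$ disjoint pairs. Each selected pair contains both abundant letters, so it offers a partner to any scarce position. Treat the selected pairs as red points and the scarce positions as blue points, and apply Fact 2.1. ∎

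When the optimum is large, additive error suffices. We restrict attention to a small family of folding shapes, called templates, and estimate all their values from one sample.

**Scales.** Let
$$R=\lfloor\log^{1/5}n\rfloor,\qquad H=R^4,\qquad \tau=R^{-1/4},\qquad\theta=R^{-1/3},\qquad u_i=\lceil n^{2/3}\rceil R^{2i}.$$
Note that $u_H=n^{2/3+o(1)}$. Let $n'$ be the least multiple of $u_H$ that is at least $n$, so that $n'\le 2n$ for large $n$. Pad the input to length $n'$ with a blank letter that cannot be paired.

Given $i\in\{0,\dots,H-1\}$, write $u=u_i$. Cut the padded string into *units* of length $u$, *blocks* of length $Ru$ and *groups* of length $R^2u$. Let $M=n'/(R^2u)$ be the number of groups. A *segment* is a nonempty interval that consists of whole units and lies inside one group. We identify intervals with the substrings they carry.

**Templates.** A *stem* is a pair of segments $(I,J)$, where $I$ consists of whole blocks and $J$ lies in a later group. Let $I_1,\dots,I_t$ be the blocks of $I$ from left to right. Split $J$ from right to left into possibly empty parts $J_1,\dots,J_t$, so that $J_1\cup\dots\cup J_a$ consists of the last $\lfloor a|J|/(tu)\rfloor$ units of $J$.

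A *template* $T$ is a set of at most $2M$ stems with pairwise disjoint segments, in which no two stems appear in the order $I<I'<J<J'$. Its *free segments* are the maximal segments disjoint from all its stems. Its value is
$$\mathrm{val}(T)=\sum_{Z\text{ free}}\mathrm{fold}(Z)+\sum_{(I,J)\in T}\ \sum_a\mathrm{fold}(I_aJ_a).$$
Optimal foldings for the individual terms do not cross one another, so $\mathrm{val}(T)\le\mathrm{fold}(w)$.

Given a sample of the blocks, define $\mathrm{est}(T)$ by replacing each term $\mathrm{fold}(I_aJ_a)$ with
$$\mathrm{fold}(J_a)+\frac{\mathbf 1[I_a\text{ is sampled}]}{\tau}\big(\mathrm{fold}(I_aJ_a)-\mathrm{fold}(J_a)\big).$$

> **Algorithm 1: One-pass folding**
>
> **Initialization.**
> 1. Choose $i\in\{0,\dots,H-1\}$ uniformly at random.
> 2. Sample each block independently with probability $\tau$. Abort if more than $2\tau RM$ blocks are sampled.
>
> **Reading the input.**
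> 1. Count the letters and the runs of the unpadded input. Keep its run-length encoding as long as it has at most $4\tau n$ runs.
> 2. Store the contents of the sampled blocks, and buffer the current group.
> 3. At the end of a group, for each of its segments $J$, record $\mathrm{fold}(J)$, and record $\mathrm{fold}(BJ)$ for every sampled block $B$ in an earlier group.
>
> **Output.**
> 1. If there are more than $4m(w)$ runs, return $m(w)$.
> 2. Otherwise, if $m(w)\le\tau n$, compute $\mathrm{fold}(w)$ from the run-length encoding and return it.
> 3. Otherwise, return $\max_T\mathrm{est}(T)-\theta n'$.

The analysis uses two lemmas. The first is proved in Appendix B.

**Lemma 5.3.** *For every $w$, we have $\mathbb E_i\big[\mathrm{fold}(w)-\max_T\mathrm{val}(T)\big]=O(n/R)$.*

**Lemma 5.4.** *For every $w$ and $i$, with probability $1-o(1)$ all templates satisfy $|\mathrm{est}(T)-\mathrm{val}(T)|\le\theta n'$.*

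*Proof.* A template with $r\le2M$ stems is determined by a multiset of $4r$ unit boundaries and a sequence of $2r$ brackets. The number of templates is therefore at most
$$\sum_{r\le2M}\binom{R^2M+4r}{4r}4^r=2^{O(M\log R)}.$$

Fix a template. Each block occurs at most once as some $I_a$, and $0\le\mathrm{fold}(I_aJ_a)-\mathrm{fold}(J_a)\le Ru$. Hence $\mathrm{est}(T)-\mathrm{val}(T)=\frac{Ru}\tau(X-\mathbb EX)$, where $X$ is a sum of independent $[0,1]$-valued variables with $\mathbb EX\le\tau RM$. By the Chernoff bound, the error exceeds $\theta n'$ with probability at most
$$2\exp(-\theta^2\tau RM/3)=2\exp(-R^{1/12}M/3).$$
A union bound over the templates finishes the proof. ∎

*Proof of Theorem 5.1.* The algorithm aborts with probability $o(1)$, by the Chernoff bound. The first output rule is exact by Lemma 5.2. Under the second rule there are at most $4\tau n$ runs, so the encoding is available and the answer is again exact.

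Under the third rule, $\mathrm{fold}(w)\ge\tau n/2$. By Lemma 5.3 and Markov's inequality, with probability $1-o(1)$ some template has value at least $\mathrm{fold}(w)-\theta n'$. Together with Lemma 5.4, this places the output in $[\mathrm{fold}(w)-3\theta n',\ \mathrm{fold}(w)]$. The approximation factor is $1+O(\theta/\tau)=1+O(R^{-1/12})$.

We turn to the space. The sampled blocks take $O(\tau n)$ bits, and the buffer takes $n^{2/3+o(1)}$ bits. There are $RM$ blocks and at most $R^4M$ segments, so the recorded values also take $n^{2/3+o(1)}$ bits. Exhaustive search computes each recorded value, and the maximum over templates, within the same space.

With a prefix-free code for the run lengths, the run-length encoding takes $O(\tau n\log(1/\tau))$ bits, by concavity of the logarithm. The same bound holds for describing a folding with at most $\tau n$ arcs, by the gaps between its endpoints and a bracket sequence. Such a description can be checked with a stack of $\tau n$ letters. So exhaustive search implements the second rule in this space too.

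The total is $O(nR^{-1/4}\log R)$ bits, and the theorem holds with $c=1/100$. ∎

## Appendix A: Proof of Lemma 4.2

We encode vectors over $\mathbb F_q$ as strings. Adding a vector from a certain subspace barely changes the string, while adding a vector from a certain coset of that subspace changes it almost completely. After a little noise is added, the players cannot tell the two situations apart.

### A.1 The construction

Define a vector space $V_h$ with $q^h$ coordinates, a vector $e_h\in V_h$ and a subspace $W_h\subseteq V_h$ recursively. Start from $V_0=\mathbb F_q$, $e_0=1$ and $W_0=\{0\}$. For $h\ge1$, an element of $V_h$ is a tuple $g=(g_j)_{j\in\mathbb F_q}$ of elements of $V_{h-1}$, and
$$e_h=(j\,e_{h-1})_j,\qquad W_h=\{(r\,e_{h-1}+c_j)_j:\ r\in\mathbb F_q,\ c_j\in W_{h-1}\}.$$
The coset $ve_h+W_h$ is the set of sharings of the secret $v$ in an $h$-fold iteration of the threshold-two scheme of Shamir (1979), with the secret stored in the slope.

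Next we define a string $S_h(g)$ for each $g\in V_h$. The string $S_0(g)$ is the single letter $g$. For $h\ge1$, the string $S_h(g)$ is the concatenation of $q^2$ *rows*, numbered $r=0,\dots,q^2-1$. Row $r$ is the concatenation of the $q$ *blocks*
$$S_{h-1}(g_j+r\,e_{h-1}),\qquad j=0,\dots,q-1,$$
where every letter of block $j$ receives the additional tag $j$.

The string $S_h(g)$ has length $N_h=q^{3h}$, and its alphabet has size $q^{h+1}$. Each of its positions depends on one coordinate of $g$, and all coordinates control equally many positions. So changing a fraction $\beta$ of the coordinates changes a fraction $\beta$ of the positions.

**Claim A.1.** *If $g'-g\in W_h$, then $\mathrm{lcs}(S_h(g),S_h(g'))\ge(1-1/q)^hN_h$.*

*Proof.* The case $h=0$ is trivial. For $h\ge1$, write $g'_j-g_j=r_0e_{h-1}+c_j$ with $0\le r_0<q$ and $c_j\in W_{h-1}$. Align row $r+r_0$ of $S_h(g)$ with row $r$ of $S_h(g')$, block by block. This uses at least a $1-1/q$ fraction of the rows. The arguments of aligned blocks differ by some $c_j$, so induction applies. ∎

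For the opposite case we prove a statement about substrings, which keeps the errors additive over the levels.

**Claim A.2.** *Suppose $g'-g\in ve_h+W_h$ with $v\neq0$. For all contiguous substrings $X$ of $S_h(g)$ and $Y$ of $S_h(g')$,*
$$\mathrm{lcs}(X,Y)\le\frac{2h}q\big(|X|+|Y|\big)+\frac{N_h}q .$$

*Proof.* For $h=0$ the two letters differ. Let $h\ge1$, put $t=|X|+|Y|$, and fix an alignment of $X$ and $Y$. Because of the tags, a link can only join blocks with the same index $j$. For some fixed $r_0$, the arguments of block $j$ in row $r$ of $S_h(g)$ and of block $j$ in row $r'$ of $S_h(g')$ differ by an element of
$$(jv+r_0+r'-r)\,e_{h-1}+W_{h-1}.$$
Call the two blocks *twins* if this coefficient is zero. Since $v\ne0$, each pair of rows contains exactly one pair of twins.

Together, $X$ and $Y$ meet at most $t/(qN_{h-1})+4$ rows. By Fact 2.2, at most this many pairs of rows are joined by links. So twins account for at most $t/q+4N_{h-1}$ links.

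Likewise, at most $t/N_{h-1}+4$ pairs of blocks are joined by links. For each such pair that is not a pair of twins, apply the induction hypothesis to the hulls of its links. These hulls are disjoint, so the number of remaining links is at most
$$\frac{2(h-1)}q\,t+\Big(\frac t{N_{h-1}}+4\Big)\frac{N_{h-1}}q .$$
The total is at most $2ht/q+(4+4/q)N_{h-1}$. As $q\ge3$, the second term is at most $q^2N_{h-1}=N_h/q$. ∎

**Claim A.3.** *If $\varphi\in V_h$ is orthogonal to $W_h$ and $\langle\varphi,e_h\rangle\ne0$, then $\varphi$ has at least $2^h$ nonzero coordinates.*

*Proof.* This is clear for $h=0$. For $h\ge1$, let $t_j=\langle\varphi_j,e_{h-1}\rangle$. Orthogonality to $W_h$ means that every $\varphi_j$ is orthogonal to $W_{h-1}$ and that $\sum_jt_j=0$. Also, $\sum_jjt_j=\langle\varphi,e_h\rangle\ne0$. So at least two of the $t_j$ are nonzero, and induction applies to the corresponding $\varphi_j$. ∎

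### A.2 The communication bound

Let $\rho=\eta/50$. For $v\in\{0,1\}$, define a distribution $\mu_v$ on pairs $(g,g')$ as follows. Draw $g\in V_h$ and $c\in W_h$ uniformly. Draw $z\in V_h$ with independent coordinates, each uniform in $\mathbb F_q$ with probability $\rho$ and zero otherwise. These three choices are independent. Set
$$g'=g+ve_h+c+z .$$
Alice receives $S_h(g)$ and Bob receives $S_h(g')$.

By Markov's inequality, with probability at least $24/25$, at most an $\eta/2$ fraction of the coordinates of $z$ is nonzero. On this event, Claim A.1 gives an LCS of at least $(1-h/q-\eta/2)N\ge(1-\eta)N$ under $\mu_0$. Claim A.2 gives an LCS of at most $((4h+1)/q+\eta/2)N\le\eta N$ under $\mu_1$.

The acceptance probabilities of a correct protocol under the two distributions thus differ by at least
$$\tfrac23\cdot\tfrac{24}{25}-\big(\tfrac13+\tfrac1{25}\big)>\tfrac14 .$$
Fix its coins so that this remains true. If the protocol communicates at most $\kappa$ bits, the accepted pairs $(g,g')$ form a disjoint union of at most $2^\kappa$ rectangles.

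Consider a rectangle $Q$ whose sides have indicator functions $f_1$ and $f_2$. Let $\omega$ be a primitive $q$-th root of unity, and let $\hat f(\varphi)=\mathbb E_g\,f(g)\omega^{-\langle\varphi,g\rangle}$. Write $|\varphi|$ for the number of nonzero coordinates of $\varphi$. We have $\mathbb E\,\omega^{\langle\varphi,z\rangle}=(1-\rho)^{|\varphi|}$. Moreover, $\mathbb E\,\omega^{\langle\varphi,c\rangle}$ is $1$ if $\varphi\perp W_h$ and $0$ otherwise. Expanding $f_2$ in characters gives
$$\mu_v(Q)=\sum_{\varphi\perp W_h}\hat f_1(-\varphi)\,\hat f_2(\varphi)\,(1-\rho)^{|\varphi|}\,\omega^{v\langle\varphi,e_h\rangle}.$$

Only the terms with $\langle\varphi,e_h\rangle\ne0$ depend on $v$, and they have $|\varphi|\ge2^h$ by Claim A.3. By Cauchy–Schwarz and Parseval, $\sum_\varphi|\hat f_1(-\varphi)\hat f_2(\varphi)|\le1$. Therefore
$$|\mu_0(Q)-\mu_1(Q)|\le2(1-\rho)^{2^h}\le2^{1-\rho2^h}.$$
Summing over the accepting rectangles gives $1/4\le2^{\kappa+1-\rho2^h}$, that is, $\kappa\ge\eta2^h/50-3$. ∎

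## Appendix B: Proof of Lemma 5.3

Fix an optimal folding $\Phi$. For each $i$ we construct a template that *captures* most of $\Phi$. Here an arc is captured if both its ends lie in one free segment or in one set $I_a\cup J_a$. The value of a template is at least the number of arcs it captures.

The length of an arc is the distance between its ends. At scale $i$, call an arc *short* if its length is at most $u_i$, *long* if its length exceeds $u_{i+1}$, and *medium* otherwise. An arc is medium for at most one $i$. The expected number of medium arcs is thus at most $n/H$, and we give them up.

### B.1 The endpoints of long arcs are evenly spread

For $0\le i\le H$, let $f_i:[n']\to\{0,1\}$ indicate the endpoints of arcs of length more than $u_{i+1}$. Let $\Pi_i$ be the operator that averages a function over each of the consecutive intervals of length $u_i$. Norms are taken with respect to the uniform probability measure on $[n']$. For $i<H$, put $\Delta_i=\Pi_if_i-\Pi_{i+1}f_i$.

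**Claim B.1.** $\mathbb E_i\|\Delta_i\|_1\le R^{-2}$.

*Proof.* The operators $\Pi_i$ are orthogonal projections onto nested subspaces, and $0\le f_{i+1}\le f_i$. Hence
$$\|\Delta_i\|_2^2=\|\Pi_if_i\|_2^2-\|\Pi_{i+1}f_i\|_2^2\le\|\Pi_if_i\|_2^2-\|\Pi_{i+1}f_{i+1}\|_2^2 .$$
The right-hand sides sum to at most 1. By Cauchy–Schwarz, $\mathbb E_i\|\Delta_i\|_1\le H^{-1/2}=R^{-2}$. ∎

Now fix $i$. For an interval $Z$, let $\nu(Z)$ be the number of endpoints of long arcs in $Z$, and let $d(Z)=\sum_{z\in Z}|\Delta_i(z)|$.

Suppose $Z$ is a segment, and let $\beta$ be the constant value of $\Pi_{i+1}f_i$ on its group. Every union of units $Z'\subseteq Z$ satisfies $\big|\nu(Z')-\beta|Z'|\big|\le d(Z)$. Applying this to both $Z'$ and $Z$ gives
$$\Big|\nu(Z')-\frac{|Z'|}{|Z|}\,\nu(Z)\Big|\le2d(Z).\tag{3}$$

### B.2 Constructing the template

A long arc joins two different groups. A *bundle* is the set of all long arcs between a given pair of groups, when this set is nonempty. The bundles are the edges of a simple outerplanar graph on the groups, so there are at most $2M$ of them.

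The arcs of a bundle are nested. The bundle has two hulls, one for its left endpoints and one for its right endpoints. Since $\Phi$ is non-crossing, an arc with one end in the union of these hulls has both ends in that union. If the arc is long, it has one end in each hull, and so it belongs to the bundle. Thus the hulls of a bundle contain no endpoints of other long arcs. It follows that all the hulls are pairwise disjoint, and that the hull pairs of two bundles do not cross.

We round each bundle to a stem. Let $I$ be the union of the blocks contained in its left hull, and keep only the arcs that start in $I$. This loses at most $2Ru$ arcs. Let $J$ be the union of the units contained in the hull of the right endpoints of the kept arcs. If $I$ or $J$ is empty, discard the bundle, which loses at most $2u$ further arcs. The remaining pairs $(I,J)$ form a template $T$.

**Claim B.2.** *In a bundle with stem $(I,J)$, all but $O\big(R\,(d(I)+d(J)+u)\big)$ of the kept arcs are captured.*

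*Proof.* Number the kept arcs $1,\dots,r$ from the outside in. Then $\nu(I)=r$ and $r-2u\le\nu(J)\le r$. Let $t\le R$ be the number of blocks of $I$. For $0\le a\le t$, define
$$x_a=\nu(I_1\cup\dots\cup I_a),\qquad y_a=y_0+\nu(J_1\cup\dots\cup J_a),$$
where $y_0\le u$ is the number of kept arcs that end to the right of $J$. The arcs that start in $I_a$ have numbers in $(x_{a-1},x_a]$. Those that end in $J_a$ have numbers in $(y_{a-1},y_a]$.

By (3), $|x_a-ar/t|\le2d(I)$. The length of $J_1\cup\dots\cup J_a$ is within $u$ of $a|J|/t$, and $\nu(J)\le|J|$. So (3) also gives $|y_a-ar/t|\le2d(J)+4u$.

If a kept arc is not captured, its number lies in $(\min(x_a,y_a),\max(x_a,y_a)]$ for some $a$. The number of such arcs is at most
$$\sum_{a=0}^t|x_a-y_a|\le(R+1)\big(2d(I)+2d(J)+4u\big).\qquad∎$$

The segments of $T$ are disjoint, so their $d$-values sum to at most $n'\|\Delta_i\|_1$. Also, $RuM=n'/R$. Summing the rounding losses and Claim B.2 over the bundles, the number of long arcs that are not captured is
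$$O\big(Rn\|\Delta_i\|_1+n/R\big).$$

Finally, the free segments and the intervals $I_a,J_a$ partition the string into $O(RM)$ intervals. A short arc that is not captured passes over a boundary between two of them. At most $u$ short arcs pass over any one boundary, so $O(RMu)=O(n/R)$ short arcs are lost.

Adding the losses for medium, long and short arcs, and using Claim B.1, we obtain
$$\mathbb E_i\big[\mathrm{fold}(w)-\mathrm{val}(T)\big]=O\big(n/H+Rn\cdot R^{-2}+n/R\big)=O(n/R).\qquad∎$$
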